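\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{{\cal F}}

\title{A Short Proof of the Siegmund--Yakir Urn Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}{SUMMARY}\end{center}
We give a short proof of the theorem of Siegmund and Yakir that an urn
driven by a continuous map of the simplex converges almost surely to a
contracting fixed point when the other fixed points lie on the boundary
and repel. A single exponential supermartingale replaces their case
analysis at the boundary, and their restriction on the growth of the urn
is not needed.

\section{Introduction}

Three urns illustrate the theorem of Siegmund and Yakir (2005). All are
taken from their paper.

\medskip\noindent
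EXAMPLE 1. In Diaconis' urn the balls carry elements of a finite group
$G$, and the initial labels generate $G$. Each new ball receives the
product of two labels sampled independently from the urn. Diaconis
conjectured that every element has limiting frequency $1/|G|$.

\medskip\noindent
EXAMPLE 2. The labels are 0 and 1, and each new ball receives the sum
modulo 2 of $r\geq 2$ independently sampled labels.

\medskip\noindent
EXAMPLE 3. The balls are alleles, A or a, in a growing population that
mates at random. The genotypes AA, Aa, aa have fitnesses $1-s$, $1$,
$1-t$, where $0<s,t<1$. A whole generation is added at once, so one step
may change the size of the urn by a large factor.

\medskip
In each case the new labels are drawn from a distribution $T(p)$ that
depends on the current composition $p$. Siegmund and Yakir show first that
the composition converges to a fixed point of $T$, and then that the
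repelling fixed points on the boundary cannot be limits. Both stages use
the almost supermartingale theorem of Robbins and Siegmund (1971). Most of
the work is in the second, which studies $1/x_n$, where $x_n$ is the
fraction of balls with labels outside the support of the fixed point. They
prove that the number of such balls tends to infinity, and estimate the
drift of $1/x_n$ in three regimes, by a first-order bound, a Poisson
approximation and Chernoff's inequality.

We keep their two stages and their quadratic Lyapunov function. In the
first stage a telescoping sum suffices, followed by a pathwise estimate of
a kind familiar from gradient methods (cf.\ Bertsekas and Tsitsiklis
(2000)). In the second we replace $1/x_n$ by $e^{-\theta x_n}$. Near the
fixed point this is a supermartingale, however few of the rare balls are
present and however many balls are added, so there are no cases to
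distinguish. The exponential is adapted from Moran's (1960) method for
bounding fixation probabilities in a population of constant size; see also
Chumley, Aydogmus, Matzavinos and Roitershtein (2018). Finishing a
nonconvergence proof with L\'evy's zero--one law is standard (e.g.\
Pemantle (1990), Renlund (2010)).

Diaconis' conjecture was proved independently by Abrams, Landau, Landau,
Pommersheim and Zaslow (2007), who iterate Chernoff bounds and also report
a large deviations proof by Shwartz and Weiss. Yang, Hu and Bai (2024)
study an extension for abelian groups. Renlund (2010) and Laruelle and
Pag\`es (2019) exclude unstable boundary points for urns whose steps are
of order $1/n$. These results do not cover the general theorem, in which
the steps need not tend to zero.

\section{Convergence to the contracting fixed point}

Let $G$ be a finite set, $G^*$ the set of probability vectors indexed by
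$G$, with the Euclidean norm, and $T:G^*\to G^*$ a continuous map.
(Siegmund and Yakir, whose arXiv version we follow, leave the regularity
of $T$ unstated. Remark 1 covers the weaker property that their proof uses
tacitly, and Remark 2 shows that the statement is false if no regularity
is assumed.)

At time $n$ the urn has $k_n$ balls and composition $p_n\in G^*$. The
initial values $k_0\geq 1$ and $p_0$ are given, and the batch sizes
$m_n=k_{n+1}-k_n$ are random positive integers. Both $p_n$ and $k_{n+1}$
are $\F_n$-measurable, where $\{\F_n\}$ is a filtration. The urn evolves
by
\begin{equation}\label{eq:urn}
k_{n+1}p_{n+1}=k_np_n+S_{n+1},
\end{equation}
where, given $\F_n$, the vector $S_{n+1}$ is multinomial with $m_n$ trials
and cell probabilities $T(p_n)$.

The one martingale limit theorem that we use is L\'evy's zero--one law
(Williams (1991), Chapter 14):

\begin{theorem}\label{th:levy}
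If $B\in\sigma(\bigcup_n\F_n)$, then $\p(B\,|\,\F_n)\to I_B$ almost
surely.
\end{theorem}

The hypotheses are the first two of Siegmund and Yakir.
\begin{description}
\item[A1:] The fixed points of $T$ form a finite set
$Q=\{q_0,\ldots,q_J\}$, none of $q_1,\ldots,q_J$ has full support, and
$\|T(p)-q_0\|<\|p-q_0\|$ whenever $p\notin Q$.

\item[A2:] For each $j>0$, the indicator vector $c_j$ of the complement of
the support of $q_j$ satisfies $\langle c_j,p_0\rangle>0$ and
\[
\liminf_{p\to q_j,\ \langle c_j,p\rangle>0}
\frac{\langle c_j,T(p)\rangle}{\langle c_j,p\rangle}>1.
\]
\end{description}
Their third hypothesis, A3, is that $k_{n+1}/k_n\leq C$ for a constant $C$
with $C-1<\min_{i\neq j}\|q_i-q_j\|$. We do not assume it.

\begin{theorem}\label{th:main}
If A1 and A2 hold, then $p_n\to q_0$ almost surely.
\end{theorem}

\noindent PROOF. (a) {\sl The sequence converges to a point of $Q$.} Put
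$\pi_n=m_n/k_{n+1}\in(0,1)$. Since $\prod_{i<n}(1-\pi_i)=k_0/k_n\to0$, we
have $\sum\pi_n=\infty$. By (\ref{eq:urn}),
$\|p_{n+1}-p_n\|=\pi_n\|S_{n+1}/m_n-p_n\|\leq2\pi_n$, and
\begin{equation}\label{eq:step}
p_{n+1}=(1-\pi_n)p_n+\pi_nT(p_n)+\xi_{n+1},
\end{equation}
where $\xi_{n+1}=(S_{n+1}-m_nT(p_n))/k_{n+1}$ has conditional mean zero
and
\[
\E\big(\|\xi_{n+1}\|^2\,\big|\,\F_n\big)\leq\frac{m_n}{k_{n+1}^2}
\leq\frac1{k_n}-\frac1{k_{n+1}}.
\]
In particular $\E\sum\|\xi_n\|^2\leq 1/k_0$, so $\xi_n\to0$ almost surely.

Let $Z_n=\|p_n-q_0\|^2$ and $h(p)=\|p-q_0\|^2-\|T(p)-q_0\|^2\geq0$. By
(\ref{eq:step}) and the convexity of the squared norm,
\begin{equation}\label{eq:drift}
\E(Z_{n+1}\,|\,\F_n)\leq Z_n-\pi_nh(p_n)+\frac1{k_n}-\frac1{k_{n+1}}.
\end{equation}
Taking expectations and summing gives $\E\sum\pi_nh(p_n)\leq Z_0+1/k_0$.

Now fix a sample path with $\xi_n\to0$ and $\sum\pi_nh(p_n)<\infty$. Let
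$d_n$ be the distance from $p_n$ to $Q$, and let $\delta>0$. Being
continuous and positive off $Q$, the function $h$ is bounded away from
zero at distance at least $\delta$ from $Q$. Hence
$\sum\pi_iI_{\{d_i\geq\delta\}}<\infty$, and since $\sum\pi_i=\infty$, we
have $d_i<\delta$ infinitely often. Following the path from time $n$ to
the first $i\geq n$ with $d_i<\delta$, we obtain
\[
d_n\leq\delta+2\sum_{i\geq n}\pi_iI_{\{d_i\geq\delta\}}.
\]
The right side tends to $\delta$, which is arbitrary, so $d_n\to0$. Then
$T(p_n)-p_n\to0$ by continuity, and $p_{n+1}-p_n\to0$ by (\ref{eq:step}).
As $Q$ is finite, $p_n$ converges to one of its points.

\medskip
(b) {\sl The limit is not $q_j$ for $j>0$.} Put
$x_n=\langle c_j,p_n\rangle$. By A2 there are $\epsilon>0$ and a
relatively open neighborhood $U$ of $q_j$ on which
$\langle c_j,T(p)\rangle\geq(1+\epsilon)\langle c_j,p\rangle$. Given
$\F_n$, the increment $Y=k_{n+1}x_{n+1}-k_nx_n$ is binomial with
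parameters $m_n$ and $\langle c_j,T(p_n)\rangle$. For $0<u\leq\epsilon$ we
have $1-e^{-u}\geq u/(1+u)\geq u/(1+\epsilon)$, so on $\{p_n\in U\}$,
\[
\E(e^{-uY}\,|\,\F_n)
=\big[1-\langle c_j,T(p_n)\rangle(1-e^{-u})\big]^{m_n}
\leq e^{-um_nx_n}.
\]
Fix $N$ and let $\theta=\epsilon k_N$. For $n\geq N$ we may take
$u=\theta/k_{n+1}$, which is $\F_n$-measurable and at most $\epsilon$.
Multiplication by $e^{-uk_nx_n}$ then gives
\[
\E(e^{-\theta x_{n+1}}\,|\,\F_n)\leq e^{-\theta x_n}
\quad\mbox{on }\{p_n\in U\}.
\]
Thus $W_n=e^{-\theta x_n}I_{\{p_N,\ldots,p_n\in U\}}$, $n\geq N$, is a
non-negative supermartingale. It tends to 1 on the event
\[
B_N=\{p_n\to q_j,\mbox{ and }p_n\in U\mbox{ for all }n\geq N\},
\]
because $\langle c_j,q_j\rangle=0$. By Fatou's lemma, and since $k_nx_n$
never decreases,
\[
\p(B_N\,|\,\F_N)\leq W_N\leq e^{-\epsilon k_Nx_N}
\leq e^{-\epsilon k_0x_0}.
\]
The last bound does not depend on $N$, and it is less than 1 because
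$x_0>0$. For $M\leq N$ it also bounds $\p(B_M\,|\,\F_N)$, as
$B_M\subset B_N$. Letting $N\to\infty$, we find from
Theorem~\ref{th:levy} that $I_{B_M}<1$ almost surely. Hence
$\{p_n\to q_j\}=\bigcup_MB_M$ has probability zero. \qed

\medskip\noindent
REMARK 1. When $k_{n+1}/k_n\leq C$ for some constant $C$, as under A3, the
same proof asks less of $T$. The convexity step in (\ref{eq:drift})
discards exactly $\pi_n(1-\pi_n)\|T(p_n)-p_n\|^2$, and now
$1-\pi_n\geq1/C$. So (\ref{eq:drift}) holds with $h$ replaced by
\[
h_C(p)=h(p)+\|T(p)-p\|^2/C.
\]
Since part (b) uses only A2, this has two separate consequences.

(i) {\sl The inequality in A1 may be weakened to
$\|T(p)-q_0\|\leq\|p-q_0\|$.} Indeed, $h_C$ is then continuous,
non-negative and positive off $Q$, which is all that part (a) requires of
$h$.

(ii) {\sl Instead of being continuous, $T$ may be any Borel map for which
$h$ is bounded away from zero outside each neighborhood of $Q$.} Apart
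from supplying this bound, continuity served only to show that the drift
$\pi_n(T(p_n)-p_n)$ in (\ref{eq:step}) tends to zero. That now follows
from $\sum\pi_nh_C(p_n)<\infty$. This bound on $h$ is what Siegmund and
Yakir use when they infer that $p_n$ approaches $Q$ from
$\|T(p_n)-q_0\|/\|p_n-q_0\|\to1$.

\medskip\noindent
REMARK 2. For an arbitrary Borel map, A1--A3 do not imply the conclusion.
Let $G=\{0,1\}$ and identify $p$ with its mass at 1. Let $k_0,k_1,\ldots$
be the odd primes in order, and let $p_0=1/3$. Then $p_n$ lies in
$D_n=\{i/k_n:0<i<k_n\}$, and these sets are disjoint. Define
\[
T(p)=\tfrac12+(1-2^{-n-2})(p-\tfrac12)\quad\mbox{for }p\in D_n,
\]
and $T(p)=1/2$ elsewhere. Then A1 holds with $Q=\{1/2\}$, A2 is void, and
A3 holds with $C=2$ by Bertrand's postulate. But (\ref{eq:step}) gives
\[
\tfrac12-\E p_n=\tfrac16\prod_{i<n}(1-2^{-i-2}\pi_i)\geq\tfrac1{12},
\]
so $p_n$ does not tend to $1/2$ even in probability.

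\section{Applications}

\noindent
EXAMPLE 1. Here $T(p)_g=\sum_{a\in G}p_a\,p_{a^{-1}g}$, and $q_0$ is the
uniform distribution. The vector $T(p)$ is an average of translates of
$p$, each as far from $q_0$ as $p$ is, so $\|T(p)-q_0\|\leq\|p-q_0\|$.
Equality holds at every point mass, although only the mass at the identity
is fixed. The strict inequality in A1 therefore fails for every nontrivial
group. Since balls are added one at a time, we can use Remark 1(i)
instead.

The other hypotheses are checked as in Siegmund and Yakir (2005). If
$T(p)=p$, the support $H$ of $p$ is closed under products and so is a
subgroup. The largest coordinate of $p$ is then an average, with positive
weights, of all its coordinates in $H$. Thus $p$ is uniform on $H$, and
$Q$ is finite. For a proper subgroup $H$, if $p$ gives mass $x$ to
$G\setminus H$, then $T(p)$ gives it mass at least $2x(1-x)$, because a
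product with exactly one factor in $H$ lies outside $H$. Some initial
label also lies outside $H$, so A2 holds. Diaconis' conjecture follows.

\medskip\noindent
EXAMPLE 2. Let $p$ be the fraction of 1's, and suppose $0<p_0<1$. We have
$1-2T(p)=(1-2p)^r$, so $T$ does not increase the distance to $1/2$. The
other fixed points are 0 and, for odd $r$, also 1. At each of them
$T'=r>1$, which gives A2. By Remark 1(i), $p_n\to1/2$ almost surely.

\medskip\noindent
EXAMPLE 3. Let $p$ be the frequency of A, and suppose $0<p_0<1$. Then
$T(p)=p(1-sp)/w(p)$, where $w(p)=(1-s)p^2+2p(1-p)+(1-t)(1-p)^2$. With
$q_0=t/(s+t)$,
\[
T(p)-q_0=\Big[1-\frac{(s+t)p(1-p)}{w(p)}\Big](p-q_0).
\]
The bracket lies in $(0,1)$ for $0<p<1$, so A1 holds with
$Q=\{q_0,0,1\}$. The derivatives $T'(0)=1/(1-t)$ and $T'(1)=1/(1-s)$
exceed 1, so A2 holds. By Theorem~\ref{th:main}, $p_n\to t/(s+t)$ almost
surely, however fast the population grows.

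\begin{center}{REFERENCES}\end{center}
\begin{description}

\item Abrams, A., Landau, H., Landau, Z., Pommersheim, J. and Zaslow, E.
(2007). Random multiplication approaches uniform measure in finite groups,
{\sl J. Theoret. Probab.} {\bf 20}, 107--118. arXiv:math/0410569.

\item Bertsekas, D. P. and Tsitsiklis, J. N. (2000). Gradient convergence
in gradient methods with errors, {\sl SIAM J. Optim.} {\bf 10}, 627--642.

\item Chumley, T., Aydogmus, O., Matzavinos, A. and Roitershtein, A.
(2018). Moran-type bounds for the fixation probability in a
frequency-dependent Wright--Fisher model, {\sl J. Math. Biol.} {\bf 76},
1--35. arXiv:1609.00838.

\item Laruelle, S. and Pag\`es, G. (2019). Nonlinear randomized urn
models: a stochastic approximation viewpoint, {\sl Electron. J. Probab.}
{\bf 24}, no.~98, 1--47.

\item Moran, P. A. P. (1960). The survival of a mutant gene under
selection. II, {\sl J. Austral. Math. Soc.} {\bf 1}, 485--491.

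\item Pemantle, R. (1990). Nonconvergence to unstable points in urn models
and stochastic approximations, {\sl Ann. Probab.} {\bf 18}, 698--712.

\item Renlund, H. (2010). Generalized P\'olya urns via stochastic
approximation, arXiv:1002.3716.

\item Robbins, H. and Siegmund, D. (1971). A convergence theorem for
non-negative almost supermartingales and some applications, in
{\sl Optimizing Methods in Statistics}, Academic Press, New York,
pp.~233--257.

\item Siegmund, D. and Yakir, B. (2005). An urn model of Diaconis,
{\sl Ann. Probab.} {\bf 33}, 2036--2042. arXiv:math/0412333.

\item Williams, D. (1991). {\sl Probability with Martingales}, Cambridge
University Press, Cambridge.

\item Yang, L., Hu, J. and Bai, Z. (2024). Revisit of a Diaconis urn
model, {\sl Stochastic Process. Appl.} {\bf 172}.

\end{description}

\end{document}
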